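\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{Thermodynamic formalism for the open Lorentz gas with frozen random
scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random flight approximation, the topological pressure of a dilute
open Lorentz gas is that of the closed gas minus a diffusion term. We prove
this formula, with an error bound, for the deterministic billiard in a single
typical configuration of Poisson scatterers, in two and three dimensions. All
recollisions are retained, and the limit of infinite time is taken first. The
system may be as large as a small power of the inverse density, and the
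inverse temperature $\beta$ may lie anywhere between zero and a threshold
slightly above one. We locate this threshold and prove that beyond it the
formula fails: the pressure freezes at $-\beta\nu/2$, with $\nu$ the collision
frequency. We also obtain the Gaspard-Nicolis relation, and show that in the
Boltzmann-Grad limit the escape rate tends to that of the Lorentz-Boltzmann
equation. In three dimensions, for $\beta$ near or above one, the rare
clusters of three close scatterers are made absorbing.
\end{abstract}
\maketitle

\section{Introduction}

The thermodynamic formalism of Sinai, Ruelle, and Bowen \cite{srb} collects
many properties of a chaotic system in one function, the topological pressure
$P(\beta)$. For an open system $-P(1)$ is the escape rate. Gaspard and Nicolis
\cite{gn} pointed out that in a large system this rate should be fixed by the
diffusion coefficient.

A standard testing ground is the dilute random Lorentz gas, in which a point
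particle is reflected by randomly placed balls. Van Beijeren and Dorfman
\cite{vbd} calculated the pressure $P_0(\beta)$ of the closed gas. For open
boundaries, Lyapunov exponents were obtained by kinetic theory in
Ref.~\cite{vbld}, and van Beijeren and M\"ulken \cite{vbm} found
\be
P(\beta)\simeq P_0(\beta)-k_0^2D(\beta). \label{vbm}
\ee
Here $k_0^2$ is the lowest Dirichlet eigenvalue of the domain and $D(\beta)$
an effective diffusion coefficient.

These calculations treat successive collisions as independent. For the
pressure this is a drastic step, because time goes to infinity among finitely
many fixed scatterers. Every trapped trajectory recollides infinitely often,
and one atypical spot in the configuration can dominate the partition function
\cite{avbed}. Indeed, it was argued in Ref.~\cite{vbd}, without proof, that
slightly above $\beta=1$ the least unstable periodic orbit takes over.

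Rigorous work on the Poisson gas has addressed other questions. The
Lorentz-Boltzmann equation was derived for finite times \cite{gal,bbs}, and
diffusion for times up to a power of the inverse density \cite{lt,toth}.
Fick's law is known at low density for the stationary state averaged over
configurations \cite{bnpp}. None of these results determines the decay rate as
$t\to\infty$ in a fixed configuration. Rigorous treatments of pressure and
escape \cite{bd,dwy} concern periodic tables; see Ref.~\cite{dl} for a recent
review.

Here we prove Eq.~(\ref{vbm}) for the actual billiard in $d=2,3$
(Theorem~\ref{main}). We also show that for the escape rate the long time and
Boltzmann-Grad limits commute (Theorem~\ref{bg}), and we prove to leading
order the transition proposed in Ref.~\cite{vbd} (Theorem~\ref{freeze}). We
make no attempt to show that recollisions are rare. Instead we bound the
partition function from both sides by powers of two large random matrices, and
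show that each row of these matrices is a good sample of the random flight
kernel. Coding orbits by minimizing length, and approximating small scatterers
by a finite matrix, are established ideas \cite{coding,bfk}. What is needed in
addition is control of a growing number of scatterers that shadow one another.

\section{Thermodynamic formalism}

The particle has unit speed, position $x$ and direction $u$. It moves among
balls of radius $a$ with centers $x_j$, and it is absorbed on leaving
$V=L\Omega$, where $\Omega$ is a bounded convex domain with smooth boundary.
The dynamical partition function and its Laplace transform are
\be
Z(\beta,t)=\int dx\,du\;\Lambda(x,u,t)^{1-\beta}\chi(x,u,t),\qquad
\hat Z(p)=\int_0^\infty dt\,e^{-pt}Z(\beta,t).
\ee
The integral runs over the part of $V$ outside the balls, and $\chi$ indicates
survival up to time $t$. The stretching factor $\Lambda$ is the growth in area
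of an initially flat wave front. We define
\be
P(\beta)=\inf\{p:\hat Z(p)<\infty\}.
\ee
This equals $\lim t^{-1}\ln Z$ whenever that limit exists. For $\beta\ge1$,
where $Z$ decreases with $t$, it always equals the upper limit.

Let $u_k$ be the direction and $t_k$ the duration of the flight after
collision $k$. With $N_k$ the outward normal and $\theta_k$ the angle of
incidence, $u_k-u_{k-1}=2\cos\theta_k\,N_k$. Sinai's equations for the
curvature of the front \cite{sinai} give
\be
\Lambda=\prod_k\det(I+t_kB_k),\qquad B_k=B_k^-+\Theta_k,\qquad
B^-_{k+1}=B_k(I+t_kB_k)^{-1}, \label{rec}
\ee
with $B_1^-=0$ and transversal planes identified by the reflections. The
symmetric matrix $\Theta_k$ has the eigenvalue $2/(a\cos\theta_k)$ and, for
$d=3$, also $2\cos\theta_k/a$. Note that $0\le B^-_{k+1}\le I/t_k$.

We call the sequence of balls hit by a trajectory its \emph{word}. The
following is a billiard version of the formula for counting geodesic arcs
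\cite{mane}.

\begin{lemma}\label{words}
Given $u$, $h$, $y$ and a word, at most one nongrazing trajectory with this
word starts on the plane $x\cdot u=h$ in direction $u$ and ends at $y$.
Summing over the surviving ones,
\be
\hat Z(p)=\int du\,dh\,dy\sum_{\rm words}e^{-pt}\Lambda^{-\beta}. \label{sum}
\ee
\end{lemma}

\begin{proof}
Let the trajectory have vertices $q_0,\dots,q_{m+1}=y$. Take any other polygon
ending at $y$, with $q_0'$ on the plane and $q'_k$ in the $k$th ball. Its
length is at least
\[
\sum_k u_k\cdot(q'_{k+1}-q'_k)=t+\sum_{k=1}^m2\cos\theta_k\,N_k\cdot(q_k-q_k').
\]
This exceeds $t$ unless $q_k'=q_k$ for $1\le k\le m$, which gives uniqueness.
Now write $x=x_\perp+hu$. For each word the map $(x_\perp,t)\mapsto y$ is
injective, with Jacobian $\Lambda$.
\end{proof}

\section{Dynamical partition function for frozen scatterers in two and three
dimensions}

Let the centers form a Poisson process of density $n$ in $\mathbb R^d$, with
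$d=2$ or $3$. Overlaps are allowed. The collision frequency is $\nu=2na$ or
$\pi na^2$, respectively, and the small parameter is $\epsilon=a\nu$.

Join two centers if they are closer than $10a$, and call the connected
components \emph{clusters}. For $d=3$ only, we stop a trajectory when it hits
a cluster of three or more balls. This concerns a fraction $O(\epsilon^2)$ of
the scatterers. For $d=2$ the model is not modified.

Put $b=\beta(d-1)$ and $s=d-b$. The random flight results of
Refs.~\cite{vbd,vbm} can be written as
\begin{gather}
(\nu+P_0)^s=nA\,(a/2)^b\,\Gamma(s),\qquad
A=\int du'\,\bigl(|u-u'|/2\bigr)^{\beta(3-d)}, \label{P0}\\
D=\frac{\ell}{d}\left[\frac{s+1}2+\frac{sg}{1-g}\right],\qquad
g=\frac{\beta(d-3)}{2(d-1)-\beta(d-3)},\qquad \ell=\frac1{\nu+P_0}.
\end{gather}
For us these are definitions. The length $\ell$ is the effective free path,
and equals $1/\nu$ at $\beta=1$. Our main result is the following.

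\begin{theorem}\label{main}
For $0<\delta<1/2$ there are $c,C>0$, depending only on $\delta$ and $\Omega$,
with this property. If $\epsilon$ is small enough and
\be
\delta\le\beta\le1+\frac{\ln2-\delta}{(d-1)\ln(1/\epsilon)},\qquad
C\le L/\ell\le\epsilon^{-c}, \label{range}
\ee
then, with probability at least $1-\epsilon^c$,
\be
\bigl|P(\beta)-P_0(\beta)+k_0^2D(\beta)\bigr|\le C\ell^2/L^3. \label{result}
\ee
For $d=3$ and $\beta\le1-\delta$ this also holds without the stopping rule.
\end{theorem}

In the proof we use $\ell$ as the unit of length. The constants $c,C>0$ may
change from line to line, and ``with high probability'' means with probability
at least $1-a^c$. Equations (\ref{P0}) and (\ref{range}) give
\[
n\asymp a^{-b},\qquad \epsilon\asymp a^s,\qquad s\ge0.9,\qquad \nu\le2-c .
\]
The expected number of large clusters for $d=3$ is
$O(L^3n^3a^6)=O(L^3a^{6(1-\beta)})$, so the last assertion of the theorem
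follows from the first. We write $p=P_0+z=1-\nu+z$. For a small $z_0>0$ and
all $|z|\le z_0$,
\be
-p/\nu\le\tfrac12-c. \label{half}
\ee

Define
\[
w(r)=A(2r/a)^{-b}e^{-pr},\qquad k(u,u')=A^{-1}(|u-u'|/2)^{\beta(3-d)} .
\]
The kernel $k$ is a bounded probability density with mean cosine $g$. By
Eq.~(\ref{P0}),
\be
n\,r^{d-1}w(r)e^{-\nu r}=\rho_z(r):=r^{s-1}e^{-(1+z)r}/\Gamma(s). \label{rho}
\ee
One step of the absorbed random flight is described by $\cK_z=T_zS$, where
\[
S\psi(x,u)=\int du'\,k(u,u')\psi(x,u'),\qquad
T_z\psi(x,u)=\int_0^{r_e}dr\,\rho_z(r)\,\psi(x+ru,u),
\]
and $r_e$ is the distance from $x$ to $\partial V$ along $u$. The link with
the billiard is a comparison principle.

\begin{proposition}\label{comp}
There is $\kappa_3>0$ with the following property. Let $\beta$ be as in
Eq.~(\ref{range}), $1\le L\le a^{-\kappa_3}$, $\mu\ge a^{\kappa_3}$ and
$|z|\le z_0$. Let $\psi$ be a nonrandom measurable function on
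$V\times\mathbb S^{d-1}$ with $|\psi|\le1$.
\begin{enumerate}
\item[(i)] If $\psi\ge0$ and $\cK_z\psi\le\psi-\mu$, then $P\le P_0+z$ with
high probability.
\item[(ii)] If $\cK_z\psi\ge\psi+\mu$, and $\int\psi\,du>0$ on some ball of
radius $\mu$ in $V$, then $P\ge P_0+z$ with high probability.
\end{enumerate}
The same holds as $a\to0$ for $\beta=1$ and any fixed $L$ and $z$.
\end{proposition}

We prove this in Secs.~\ref{sA}--\ref{sC} and construct $\psi$ in
Sec.~\ref{sD}. We choose exponents
$1\gg\sigma\gg\kappa_1\gg\kappa_2\gg\kappa_3>0$, in this order and depending
only on $\delta$, and set
\[
r_0=a^{\kappa_1},\qquad r_1=a^{1-\kappa_1},\qquad \eta=a^{\kappa_2},\qquad
\omega=\eta^{2/5}.
\]
Thus errors of size $a^{c\kappa_1}$ are below $\eta^{10}$, and $L$ is below
any power of $1/\eta$ that we use.

\subsection{Stretching factors}\label{sA}

Consider $m$ consecutive collisions, the last followed by a flight of length
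$t_*$. Let $J$ be the product of their $m$ factors in Eq.~(\ref{rec}). Then
\be
J\ge\prod_k(1+2t_k/a)^{d-1},\qquad
J\ge\det\Bigl(I+t_*\sum_k\Theta_k\Bigr). \label{J}
\ee
The first bound follows from $B_k\ge\Theta_k$. For the second, let
$B,\Theta\ge0$ and $E=I+t_*\Theta$. Then
\[
\det(I+tB)\det\bigl[E+t_*B(I+tB)^{-1}\bigr]
=\det E\,\det\bigl[I+(tI+t_*E^{-1})B\bigr]\ge\det\bigl[I+t_*(B+\Theta)\bigr].
\]
So the last two factors can be merged into one, and we repeat this.

Suppose now that all $m$ collisions occur in a cluster of two balls, whose
centers are a distance $r$ apart. Put $\zeta=|r/a-2|$. We claim that
\be
J\ge m^2(2t_*/a)^2\quad(d=3),\qquad J\ge c\,\zeta^2m^2(2t_*/a)\quad(d=2).
\label{pair}
\ee
For $d=3$ this follows from the second bound in Eq.~(\ref{J}), Minkowski's
determinant inequality, and $\det\Theta_k=4/a^2$. For two disjoint disks the
first bound gives $J\ge(1+2\zeta)^{m-1}2t_*/a$, which suffices.

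For overlapping disks, let $o$ be the midpoint of the centers. Both disks
contain the disk of radius $\zeta a/2$ about $o$. Hence $(q-o)\cdot u$, with
$q$ the position of the particle, increases during flights and jumps by at
least $\zeta a\cos\theta_k$ at collisions. Its total change is at most $4a$,
so $\sum\cos\theta_k\le4/\zeta$. Therefore
$\sum1/\cos\theta_k\ge m^2\zeta/4$, and the second bound in Eq.~(\ref{J})
proves the claim.

Flights inside the pair are shorter than $12a$. If they take a total time
$t_{\rm in}$, Eq.~(\ref{J}) also gives
$J\ge e^{ct_{\rm in}/a}(2t_*/a)^{d-1}$. We multiply the power $0.1$ of this
bound by the power $0.9$ of Eq.~(\ref{pair}). For $\beta>0.7$ and small $a$
the result is
\be
J^{-\beta}e^{-pt_{\rm in}}\le M_m(2t_*/a)^{-b},\qquad
M:=\sum_mM_m\le\begin{cases}\sum_m m^{-1.26}<5,&d=3,\\ C\zeta^{-2},&d=2.
\end{cases}\label{M}
\ee
For a cluster of one ball the same bound holds for all $\beta$, with $M=1$.

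\subsection{Statistics of the scatterers}

Only balls that meet $V$ can be hit. Such a ball is \emph{ordinary} if its
center lies in $V$, farther than $2a$ from $\partial V$ and farther than $r_1$
from all other centers. Otherwise it is \emph{exceptional}. A \emph{link}
$(i,j)$ joins balls in different clusters. It has length $r_{ij}=|x_j-x_i|$
and direction $u_{ij}$, and it is \emph{long} if $r_{ij}\ge2r_0$ and
\emph{short} otherwise. We divide the sphere of directions into cells $Q$ of
diameter at most $\eta$ and measure $|Q|\asymp\eta^{d-1}$, and pick
$e_Q\in Q$.

\begin{lemma}\label{sample}
Fix $x$ and condition on the centers in the ball $\mathcal B(x,r_0)$. Let
$0\le F(y)\le a^\sigma$ vanish unless $2r_0\le|y-x|\le CL$. Let $F(y)$ depend
on the remaining centers, other than $y$, only through those within $2r_1$ of
the segment $[x,y]$. If $\bar F=n\int\mathbb EF(y)\,dy\le C$, then
\[
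\Bigl|\sum_jF(x_j)-\bar F\Bigr|\le a^{\sigma/4},
\]
except with a probability smaller than any power of $a$.
\end{lemma}

\begin{proof}
By the Mecke formula \cite{lp} the sum has mean $\bar F$. Split it over cones
with apex $x$ and opening of order $r_1/r_0$. Outside $\mathcal B(x,r_0)$, the
contribution of a cone depends only on the centers in a cone $C$ times wider.
Hence the cones fall into a bounded number of classes, within each of which
the contributions are independent.

A cone holds on average at most $CnL^d(r_1/r_0)^{d-1}\le a^{-5\kappa_1}$
relevant centers. We may therefore truncate its contribution at
$a^{\sigma-6\kappa_1}$. This changes probabilities and means by less than any
power of $a$. In each class the total variance is at most
$Ca^{\sigma-6\kappa_1}$, and Bernstein's inequality bounds the probability of
a deviation $ca^{\sigma/4}$ by $2\exp(-ca^{-\sigma/2+6\kappa_1})$.
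\end{proof}

By the Mecke formula and a union bound, the lemma holds simultaneously with
$x$ at every center near $V$ and for polynomially many functions $F$.

For a long link and unit vectors $N,N'$, let $\cU(\alpha)$ be the set of
points within $\alpha a$ of the segment
\be
[x_i+aN,\;x_j+aN'], \label{seg}
\ee
with $\mathcal B(x_i,r_0)$ and $\mathcal B(x_j,r_1)$ removed. For
$1/2\le\alpha\le2$ it is empty of centers with probability
\be
\exp\bigl[-\nu\alpha^{d-1}r_{ij}+O(r_0)\bigr]. \label{void}
\ee
Fix a small constant $\omega_0$ and a finite $\omega_0$-net of unit vectors.
Call a long link \emph{visible} if $\cU(1-\omega_0)$ is empty for some $N,N'$
in the net. Every long link used by a trajectory is visible. Put
$\nu'=\nu(1-\omega_0)^{d-1}$. We take $\omega_0$ so small that $\nu'+p\ge1/2$
and Eq.~(\ref{half}) holds with $\nu'$ in place of $\nu$. Define $R$ by
$e^{\nu'R}=n^2a^{-\kappa_1}$ if $p<0$, and put $R=\infty$ otherwise.

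\begin{lemma}\label{geom}
With high probability the following hold for all balls $i$ meeting $V$ and all
cells $Q$.
\begin{enumerate}
\item[(a)] No center near $V$ has $d$ others within $r_1$. If $\beta\le0.7$,
none has any. For $d=2$, all pairs have $\zeta\ge a^{3\kappa_3}$.
\item[(b)] The sum of $(a/r_{ij})^b$ over $r_1\le r_{ij}\le2r_0$ is at most
$\eta^{10}$.
\item[(c)] No visible link is longer than $R$.
\item[(d)] The sum of $w(r_{ij})$ over visible links with $u_{ij}\in Q$ is at
most $C|Q|$. Exceptional $j$ contribute at most $C\eta^{10}$.
\item[(e)] Let $i$ be ordinary, and let $N$, $N'$ and $G:V\to[0,1]$ belong to
given nonrandom families of polynomial size. Let $\Sigma^\pm$ be the sum of
$w(r_{ij})G(x_j)$ over ordinary $j$ such that $2r_0\le r_{ij}\le R$,
$u_{ij}\in Q$, and the segment (\ref{seg}) stays farther than $(1\mp\omega)a$
from all other centers. Then
\be
\Sigma^\pm=\bigl(1+O(\eta^{1/3})\bigr)\int_Qdu\,T_zG(x_i,u)+O(\eta^{10}).
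\label{rows}
\ee
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The expected numbers of violations are of order $L^dn^{d+1}r_1^{d^2}$,
$L^dn^2r_1^d$ and $L^2n^2a^{2+3\kappa_3}$. Since
$n\asymp a^{-b}\le Ca^{1-d}$, each is at most $a^c$.

(b) This is a Poisson sum with mean $O(r_0^s)$ and terms at most
$a^{b\kappa_1}$. Bernstein's inequality applies.

(c) By Eq.~(\ref{void}) the expected number of longer visible links is at most
$Cn^2L^{2d}e^{-\nu'R}=CL^{2d}a^{\kappa_1}$.

For (d) and (e) we use Lemma~\ref{sample}, which requires
\be
w(r)\le a^\sigma\qquad(2r_0\le r\le R). \label{small}
\ee
This is clear for $p\ge0$. For $p<0$, Eq.~(\ref{half}) gives
$w\le C(a/r_0)^b(n^2a^{-\kappa_1})^{1/2-c}\le a^{2bc-O(\kappa_1)}$. This is
where the upper limit on $\beta$ is essential.

(d) By Eqs.~(\ref{rho}) and (\ref{void}), the mean is at most
$C|Q|\int r^{s-1}e^{-r/2}dr$. A second center within $r_1$ of $x_j$ occurs
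independently of $\cU$, with probability $O(nr_1^d)$. The layer along
$\partial V$ contributes $O(aL^{d-1}r_0^{-b})$ to the mean. Both are below
$\eta^{10}$.

(e) As $\Sigma^-\le\Sigma^+$, two one-sided bounds suffice. For the upper
bound we require of $j$, besides the conditions on $r_{ij}$ and $u_{ij}$, only
that $x_j\in V$ and that $\cU(1-\omega)$ be empty. By Eqs.~(\ref{rho}) and
(\ref{void}), the mean is at most $e^{C(\omega L+r_0)}$ times the integral in
Eq.~(\ref{rows}).

For the lower bound, discard the directions in which a ray from $x_i$ passes
within $3a$ of a center at distance between $r_1$ and $r_0$. They are
determined by the conditioning in Lemma~\ref{sample}. By (b) their measure is
at most $C\sum(a/r_{ij})^{d-1}\le C\eta^{10}$. In the other directions keep
those $j$ that are ordinary and have $\cU(1+\omega)$ empty. Each of them
counts in $\Sigma^-$. The two emptiness conditions hold with probability
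$e^{-\nu r+O(\omega L+r_0+nr_1^d)}$. The ranges $r<2r_0$ and $r>R$ and the
boundary layer, which are omitted, change the integral by
$O(r_0^s+n^{-1/2}+aL^{d-1}r_0^{-b})$. This gives the required mean.
\end{proof}

If $L$ and $z$ are fixed we put $R=\infty$. All lengths are then bounded, so
Eq.~(\ref{small}) and the bounds on the integrals over $r$ are immediate.
Nothing else changes in that case.

\subsection{Comparison with the random flight}\label{sC}

Cut a word into \emph{blocks}, the maximal runs of collisions within one
cluster. Consecutive blocks are joined by a link. By Lemma~\ref{geom}(a) and
the stopping rule, only clusters of one or two balls occur. Each block but the
last is given one of three types of state.
\begin{itemize}
\item It is \emph{bad} if it is the first block, or is entered at an
exceptional ball or through a short link. Its state is the ball $j$ at which
it is entered.
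\end{itemize}
Any other block is a single collision with an ordinary ball $j$, reached by a
long link with direction in some cell $Q$.
\begin{itemize}
\item It is \emph{regular}, with state $(j,Q,Q')$, if the outgoing link is
long and its direction lies in a cell $Q'$ with $|e_Q-e_{Q'}|\ge\eta^{1/2}$.
\item Otherwise it is \emph{marginal}, with state $(j,Q)$.
\end{itemize}

At a regular collision the actual directions are within $2\eta$ of $e_Q$ and
$e_{Q'}$. So the normal is within $C\eta^{1/2}\ll\omega$ of the unit vector
$N_{QQ'}$ along $e_{Q'}-e_Q$. Moreover
$\Theta_k\le I/t_k+B_k\le\Theta_k+CI/r_0$, and
$\Theta_k\ge c\eta^{1/2}I/a$. If the outgoing link has length $r$, it follows
that
\be
\det(I+t_kB_k)^{-\beta}e^{-pt_k}
=k(e_Q,e_{Q'})\,w(r)\bigl(1+O(\eta^{1/2})\bigr). \label{reg}
\ee
This holds whatever the rest of the trajectory may be, and in particular
whether or not the ball has been hit before.

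\emph{Upper bound.} We define a nonnegative matrix $\cM^+$ on the states.
Entering a regular state costs the factor $k(e_Q,e_{Q'})$, and leaving it
costs $(1+C\eta^{1/2})w(r)$. Leaving any other state by a link of length $r$
costs $M[2(r-2a)/a]^{-b}e^{-pr+2a|p|}\le CMw(r)$. By Eq.~(\ref{M}) this
accounts for all words inside a pair with a given exit ball. Since each $m$
determines the exit ball, the factor $M$ is shared between the two exits.

A transition is allowed only if its link agrees with both states and is either
short or visible. Between regular states $(i,Q^-,Q)$ and $(j,Q,Q')$ we also
impose the condition defining $\Sigma^+$, with $N=N_{Q^-Q}$ and $N'=N_{QQ'}$.
Every trajectory obeys these rules.

The last two blocks of a word contribute a finite factor, which may depend on
the configuration. For disjoint balls this follows from Eq.~(\ref{J}). For two
balls with a common interior point the number of successive collisions is
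uniformly bounded \cite{bfk}. By Lemma~\ref{words}, therefore,
$\hat Z(p)<\infty$ if $\sum_m(\cM^+)^m$ converges. It is enough to find $f>0$
with $\cM^+f<f$ in every row. We take
\[
f(j,Q,Q')=\int_{Q'}du\,\psi(x_j,u),\qquad f(\text{marginal})=\eta^{1/4},\qquad
f(\text{bad})=\eta^{-1}.
\]
This is positive because $\psi\ge\mu$. The states that can be entered by a
given long link to an ordinary ball have total value
$\sum_{Q'}kf+\eta^{1/4}\le C$.

Consider the row of a regular state $(i,Q^-,Q)$. For each of the
$O(\eta^{-2})$ cells $Q'$ apply Eq.~(\ref{rows}) with
$G(y)=\int_{Q'}\psi(y,u)du$. On these cells
$k(e_Q,e_{Q'})=k(u,u')(1+O(\eta^{1/2}))$. Regular targets thus contribute at
most $\int_Q\cK_z\psi\,du+C\eta^{1/3}|Q|$. By Lemma~\ref{geom}(d), marginal
targets add $C\eta^{1/4}|Q|$ and bad targets add $C\eta^9$. Since
$\mu\gg\eta^{1/4}$, the total is at most $f-\mu|Q|/2$.

In a marginal row the long links are confined to directions of measure
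$O(\eta^{1/2})$, and the short links are at least $r_1$ long. By (b) and (d)
the row sum is at most $C\eta^{1/2}<\eta^{1/4}$.

In a bad row, links of length at least $r_1$ contribute at most
$CM(1+\eta^7)$. By (a), $M\le Ca^{-6\kappa_3}\le\eta^{-1/2}$, so this is much
less than $\eta^{-1}$. Links shorter than $r_1$ exist only if $\beta>0.7$, and
each costs at most $M16^{-b}(1+o(1))$. For $d=3$ there are at most two from
any ball, and $2\cdot5\cdot16^{-1.4}<1/4$. For $d=2$ there are none from a
pair and at most one from a single disk, and $16^{-0.7}<1/4$. The row sum is
therefore below $\eta^{-1}/2$. This proves part (i) of
Proposition~\ref{comp}.

\emph{Lower bound.} Here we must know that enough words actually occur.

\begin{lemma}\label{real}
Let $j_0,\dots,j_{m+1}$ be ordinary balls joined by long links with directions
$\hat u_0,\dots,\hat u_m$, where $|\hat u_k-\hat u_{k-1}|\ge\eta^{1/2}/2$. Let
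the unit vector $\hat N_k$ be within $C\eta^{1/2}$ of the direction of
$\hat u_k-\hat u_{k-1}$. Suppose that for $1\le k<m$ the segment from
$x_{j_k}+a\hat N_k$ to $x_{j_{k+1}}+a\hat N_{k+1}$ stays farther than
$(1+\omega)a$ from all other centers. Then the word $j_1\dots j_m$ occurs in
Eq.~(\ref{sum}) on a set of $(u,h,y)$ whose measure has a positive lower bound
depending only on $a$.
\end{lemma}

\begin{proof}
Take $u$ within $a^2$ of $\hat u_0$, the plane within $a^2$ of
$x_{j_1}-r_1\hat u_0/2$, and $y$ within $a^2$ of $x_{j_m}+r_1\hat u_m/2$.
Minimize the length of the polygon from the plane to $y$ with its $k$th vertex
anywhere in ball $j_k$. The directions $u_k$ of the minimizer are within
$\eta$ of $\hat u_k$, so $u_k\ne u_{k-1}$. The Lagrange condition then places
each vertex on its sphere, with $u_k-u_{k-1}$ along the outward normal. This
is the law of reflection, and the normal is within $C\eta^{1/2}\ll\omega$ of
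$\hat N_k$. Hence the inner segments meet no other ball. The first and last do
not either, because $j_1$ and $j_m$ are ordinary. The polygon lies in $V$ by
convexity.
\end{proof}

Let $\cM^-$ act on the regular states alone, with entries
$(1-C\eta^{1/2})w(r_{ij})k(e_Q,e_{Q'})$ for the transitions that satisfy the
condition defining $\Sigma^-$. By Lemma~\ref{real} and Eq.~(\ref{reg}), every
path of this matrix yields a term in Eq.~(\ref{sum}) that is at least its
weight, up to a factor independent of the path. A word arises from a bounded
number of paths, which differ only at their ends. So $\hat Z(p)=\infty$ if
$\cM^-f\ge f$ for some nonzero $f\ge0$.

Take $f(j,Q,Q')=\max\{0,\int_{Q'}\psi(x_j,u)du\}$. With high probability the
ball in hypothesis (ii) contains an ordinary center, since $n\mu^d\ge a^{-c}$
and $nr_1^d\le a^c$. Thus $f\ne0$. The cells $Q'$ too close to $Q$ have total
measure $O(\eta^{1/2})$, so Eq.~(\ref{rows}) gives
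\[
(\cM^-f)(i,Q^-,Q)\ge\int_Qdu\,\cK_z\psi(x_i,u)-C\eta^{1/3}|Q|
\ge\int_Qdu\,\psi(x_i,u).
\]
The left side is also nonnegative. Hence $\cM^-f\ge f$, which completes the
proof of Proposition~\ref{comp}.

\subsection{The diffusion term}\label{sD}

It remains to find test functions. We use a Chapman-Enskog expansion, as is
usual for diffusion limits of transport equations \cite{bss}. The operator $S$
preserves constants, multiplies $u$ by $g$, and multiplies $uu-I/d$ by a
number $g_2\le1-c$. For a smooth function $\Phi(x)=\varphi(x/L)$ put
\be
\psi=\Phi+\frac s{1-g}\,u\cdot\nabla\Phi
+\frac{sdD}{1-g_2}\,(uu-I/d):\nabla^2\Phi . \label{psi}
\ee
Let $\cK_z^\infty$ be $\cK_z$ with $r_e$ replaced by $\infty$, and let
$z=O(L^{-2})$. The first three moments of $\rho_z$ are $1-sz+O(z^2)$,
$s+O(z)$ and $s(s+1)+O(z)$. In the Taylor expansion of
$\cK_z^\infty\psi-\psi$ the terms linear in $\nabla$ cancel. The term
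$(u\cdot\nabla)^2\Phi$ has coefficient $s(s+1)/2+s^2g/(1-g)=sdD$, and its
traceless part is canceled by the last term of Eq.~(\ref{psi}). Thus
\be
\cK_z^\infty\psi-\psi=s(D\nabla^2\Phi-z\Phi)+O(L^{-3}), \label{ce}
\ee
with a constant controlled by the $C^3$ norm of $\varphi$.

Let $\varphi_0>0$ be the Dirichlet ground state of $\Omega$, with eigenvalue
$\lambda=k_0^2L^2$. By Hopf's lemma $\nabla\varphi_0\ne0$ on
$\partial\Omega$. So $\varphi_0$ has a smooth, compactly supported extension
that is nonpositive outside $\Omega$. Put $W=1-C_1\varphi_0^2$. For large
$C_1$ we have $(\nabla^2+\lambda)W=\lambda-2C_1|\nabla\varphi_0|^2\le-2$ on
$\partial\Omega$. By compactness there is then $C_2$ with
$(\nabla^2+\lambda)W-C_2\varphi_0\le-1$ in $\Omega$. Choose
\[
\varphi_\pm=\varphi_0\pm\xi W,\qquad z_\pm=-D(\lambda\mp C_2\xi)/L^2,\qquad
\xi=C_3/L .
\]
The right side of Eq.~(\ref{ce}) becomes
\[
\pm\frac{sD\xi}{L^2}\bigl[(\nabla^2+\lambda)W-C_2\varphi_0+O(\xi)\bigr]
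+O(L^{-3}).
\]
Take first $C_3$ and then $L$ large. Throughout $V$ this expression is then at
most $-L^{-3}$ for the upper sign and at least $L^{-3}$ for the lower sign.

Absorption only helps these inequalities. Outside $V$ we have
$S\psi_-\le-\xi+C/L\le0$, so $\cK_z\psi_-\ge\cK_z^\infty\psi_-$. For the upper
sign, $S\psi_+(x+ru,u)\ge\xi-C(1+r-r_e)/L$ when $r>r_e$. The mean overshoot of
a gamma density is bounded,
\[
\int_{r_e}^\infty(r-r_e)\rho_z\,dr\le C\int_{r_e}^\infty\rho_z\,dr .
\]
So for large $C_3$ the part of the integral beyond $r_e$ is nonnegative, and
$\cK_z\psi_+\le\cK_z^\infty\psi_+$. Finally $\psi_+\ge\xi-C/L\ge0$ in $V$, and
$\int\psi_-du>0$ wherever $\varphi_->0$.

After normalizing $\psi_\pm$ we apply Proposition~\ref{comp} with
$\mu\asymp L^{-3}$, which is allowed for $L\le a^{-\kappa_3/4}$. It gives
$z_-\le P-P_0\le z_+$. Since $z_\pm=-k_0^2D+O(L^{-3})$, Theorem~\ref{main} is
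proved.

\section{Other dynamical properties}

We return to the original units. At $\beta=1$, Theorem~\ref{main} gives the
Gaspard-Nicolis relation for a frozen configuration. With probability at least
$1-\epsilon^c$ the escape rate is
\be
\gamma=-P(1)=k_0^2\,\frac{d+1}{4d\nu}\left[1+O\Bigl(\frac1{\nu L}\Bigr)\right].
\ee
The zero $\beta_H$ of the pressure, which for $d=2$ is usually identified with
the partial Hausdorff dimension, satisfies
\be
1-\beta_H=\frac{\gamma}{h^0_{KS}}\left[1+O\Bigl(\frac1{\nu L}\Bigr)\right],
\qquad h^0_{KS}=-P_0'(1).
\ee
To see this, apply the theorem at the two values
$1-\beta=(1\pm C/\nu L)k_0^2D(1)/h^0_{KS}$. There
$P_0=(1-\beta)h^0_{KS}$ and $D=D(1)$, both up to relative errors
$O((\nu L)^{-2})$. So $P$ has opposite signs at these points, and it is
monotone because $\Lambda\ge1$.

For a system of only a few mean free paths, the diffusion equation has to be
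replaced by the kinetic equation.

\begin{theorem}\label{bg}
Fix $V$ and $\nu$, and let $a\to0$. The escape rate converges in probability
to the principal decay rate $\gamma_B$ of the Lorentz-Boltzmann equation. That
is, the equation
\[
u\cdot\nabla H+\nu(S-1)H=-\gamma_BH
\]
has a positive solution that vanishes for outgoing directions on $\partial V$.
\end{theorem}

\begin{proof}
Set $\nu=1$, and consider $ST_z$ on continuous functions on
$\bar V\times\mathbb S^{d-1}$. One application makes a bounded function
Lipschitz in $u$, and a second makes it equicontinuous in $(x,u)$. So
$(ST_z)^2$ is compact. It also maps nonzero nonnegative functions to strictly
positive ones. The Krein-Rutman theorem gives an eigenfunction $\phi>0$ with
leading eigenvalue $\varrho(z)$. By comparison of the kernels, $\varrho$ is
continuous and decreases strictly from $\infty$ to $0$. Let $\varrho(z_*)=1$.

The function $H=T_z\phi$ obeys $\cK_zH=\varrho H$ and $T_z1\le CH$. At
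$z=z_*$ it solves the stated equation with $\gamma_B=-z_*$. For $z>z_*$ and
small $\mu$,
\[
\cK_z(H+\mu)=\varrho H+\mu T_z1\le H .
\]
For $z<z_*$ we get $\cK_z(H-\mu)\ge H$ in the same way. Now apply
Proposition~\ref{comp} to multiples of $H\pm\mu$.
\end{proof}

Next we consider larger $\beta$. Put $\tau=(\beta-1)(d-1)\ln(1/\epsilon)$. For
bounded $\tau$, Eq.~(\ref{P0}) gives $P_0/\nu=e^{-\tau}-1+o(1)$.

\begin{theorem}\label{freeze}
Let $\epsilon\to0$ with $\nu L/\ln(1/\epsilon)\to\infty$ and
$\ln(\nu L)/\ln(1/\epsilon)\to0$. Let $\beta\ge1$ stay bounded; it may depend
on $\epsilon$. Then, in probability,
\be
\frac{P(\beta)}\nu=o(1)+\begin{cases}e^{-\tau}-1,&\tau\le\ln2,\\
-\beta/2,&\tau\ge\ln2.\end{cases}
\ee
\end{theorem}

\begin{proof}
Set $\nu=1$, so that $a=\epsilon$, and fix a small $\delta$. For
$\tau\le\ln2-\delta$ the claim follows from Theorem~\ref{main}. It suffices to
show that $P=-\beta/2+O(\delta)+o(1)$ for all larger $\tau$.

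Take $\omega_0$ small compared with $\delta$. The first moment bound of
Lemma~\ref{geom}(c) shows that, with probability tending to one, no flight
between two balls is longer than $R_+=(2d-2+\delta)\ln(1/a)$. By
Eq.~(\ref{J}) and the concavity of the logarithm,
\[
\ln\Lambda\ge\lambda_*(t-CL),\qquad
\lambda_*=\frac{d-1}{R_+}\ln\frac{2R_+}a\ge\frac12-O(\delta).
\]
Let $\beta'$ correspond to $\tau=\ln2-\delta$. Then
\[
P(\beta)\le P(\beta')-(\beta-\beta')\lambda_*\le-\beta/2+O(\delta)+o(1).
\]

For the lower bound we find a long orbit of period two. Take two unit balls
well inside $V$, a distance $R_-=(2d-2-\delta)\ln(1/a)$ apart. For centers
$x,y$, one in each, let $\cU_{xy}$ consist of the points within $(1+\omega)a$
of $[x,y]$ or within $r_1$ of $x$ or $y$. Let $\mathcal N$ count the pairs for
which $\cU_{xy}$ contains no other center. Then
$\mathbb E\mathcal N\asymp n^2e^{-R_-}\asymp a^{-\delta}$.

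Put $\kappa=\delta/4d$, and call two pairs aligned if
$n|\cU_{xy}\cap\cU_{x'y'}|>a^\kappa$. Two tubes of radius $O(a)$ at an angle
$\alpha$ intersect in a volume $O(a^d/\alpha)$. So alignment forces $x'$ and
$y'$ to lie within $CR_-a^{1-\kappa}$ of the line through $x$ and $y$. On
average a pair is therefore aligned with at most
$C(R_-a^{-\kappa})^{2d-2}=o(\mathbb E\mathcal N)$ others. For pairs that are
not aligned, the two emptiness probabilities factorize up to a factor
$\exp(a^\kappa)$. Those sharing a center contribute
$O((\mathbb E\mathcal N)^2/n)$ to the second moment. Hence
$\mathbb E\mathcal N^2=(1+o(1))(\mathbb E\mathcal N)^2$, and $\mathcal N>0$
with probability tending to one.

By Lemma~\ref{real}, all words alternating between these two balls occur. Each
flight lasts $R_-+O(1)$ and stretches by at most $(CR_-/a)^{d-1}$. By
Eq.~(\ref{sum}),
\[
P\ge-\frac{\beta(d-1)\ln(CR_-/a)}{R_-+O(1)}=-\frac\beta2-O(\delta)-o(1).\qedhere
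\]
\end{proof}

The limiting pressure thus has a kink at
$\beta_c=1+\ln2/[(d-1)\ln(1/\epsilon)]$, and the upper limit on $\beta$ in
Theorem~\ref{main} is sharp. For fixed $1<\beta<d/(d-1)$, Eq.~(\ref{vbm})
would give $P\le-\nu+o(\nu)$, whereas the true value is $-\beta\nu/2$ to
leading order. This mechanism, and the estimate of the longest orbit, were
proposed in Ref.~\cite{vbd}. The new point is the upper bound, which shows
that no other family of orbits does better.

Nor can $\beta=0$ be included, as was also anticipated in Ref.~\cite{vbd}. In
units $\ell=1$ we then have $n\asymp1$ and $P_0\le1$. Let $L\to\infty$ with
$L\le\epsilon^{-c}$, and divide $V$ into cubes of side $r=L^{-1/3}\gg a$. With
probability of order $r^{3d}$ a cube holds just three centers, which lie well
inside it and form a nearly equilateral triangle of size of order $r$. As
$(L/r)^dr^{3d}\to\infty$, some cube does so with probability tending to one.
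The minimization in Lemma~\ref{real} realizes all words in these three letters
without immediate repetitions. Hence $P(0)\ge cL^{1/3}$, and the topological
entropy is far larger than its random flight value.

\section{Discussion}

The proof explains why ignoring recollisions gives the right pressure, even
though trapped trajectories consist almost entirely of recollisions. A small
ball erases the curvature of the incoming front, so the weight of a regular
collision does not depend on the earlier history. The ball also sees so many
others that the sum over its possible successors is close to the average. The
second property fails when one flight carries a weight of order one. The
longest flights, of about $2(d-1)\ln(1/\epsilon)$ mean free paths, reach this
weight exactly when $P_0=-\nu/2$.

Several things are not established here. The exponent $c$ in
Eq.~(\ref{range}) is small, and we have not optimized it. Some restriction on
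$L$ is expected, since at fixed density rare regions should dominate for
$\beta\ne1$ \cite{avbed,vbd}. The bound (\ref{result}) is too coarse to be
differentiated, so it does not prove the corrections of order $k_0^2$ to the
Kolmogorov-Sinai entropy found in Refs.~\cite{vbld,vbm}. For $d=3$ the
stopping rule serves only the upper bound on $P$. It could be dropped if the
sum over words inside a cluster of three balls were controlled as in
Eq.~(\ref{M}). Finally, for $d\ge4$ the first inequality in Eq.~(\ref{J})
fails at nearly grazing collisions, and we have not treated that case.

To summarize, in two and three dimensions the random flight formula for the
pressure of the open Lorentz gas holds for typical frozen configurations, with
an error of order $L^{-3}$, for $0<\beta<\beta_c$. Above $\beta_c$ the
pressure is, to leading order, that of a single periodic orbit.

\end{document}
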